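\documentclass[fleqn,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\odd}{od}
\DeclareMathOperator{\even}{ev}
\newcommand{\bwp}{\boldsymbol{\wp}}
\newcommand{\dd}{\mathrm{d}}
\usepackage{hyperref}
\begin{document}
\title{Hyperelliptic Addition Law from Quasi-Periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent We give a short proof of the Buchstaber--Leykin addition
law for the hyperelliptic vector functions $\bwp$ and $\bwp'$. The law
is read off from products of two and three copies of one
Baker--Akhiezer function. The proof starts from the transformation
rule of the sigma-function, and does not invoke the Riemann--Roch
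theorem, Riemann's vanishing theorem, or the solution of the Jacobi
inversion problem.
\end{abstract}
\maketitle

\section{Introduction}
The addition law of the Weierstrass functions is contained in
Hermite's solution of the Lam\'e equation,
\[
\Psi_u(z)=\frac{\sigma(z-u)}{\sigma(z)\sigma(u)}\,e^{u\zeta(z)}.
\]
Indeed, with $x=\wp(z)$ and $y=\wp'(z)/2$ one has
\begin{equation}\label{hermite}
\Psi_u\Psi_{-u}=x-\wp(u),\qquad
\Psi_u\Psi_v\Psi_w=y+h_1x+h_3,\quad u+v+w=0,
\end{equation}
and the second product is the equation of the chord.

For a hyperelliptic curve of genus $g$, the part of $\wp$ and $\wp'$
is played by the vectors $\bwp=(\wp_{g,1},\dots,\wp_{g,g})^t$ and
$\bwp'=(\wp_{g,g,1},\dots,\wp_{g,g,g})^t$. Buchstaber and Leykin
\cite{BLa} found their addition law. They described an explicit
rational operation $\star$ that makes $\mathbb{C}^{3g}$ a commutative
groupoid over the space of curves, and showed that $(\bwp,\bwp'/2)$
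identifies the family of Jacobians birationally with this groupoid
(Theorems 3.6, 4.6, 5.1 and Corollary 5.2 of the arXiv version).

Their proof builds a groupoid of divisors by the Weierstrass gap
theorem, carries it to $\mathbb{C}^{3g}$ by two birational mappings,
and then applies Abel's theorem and the solution of the Jacobi
inversion problem in $\wp$-functions \cite{Ba,BEL}. The algebraic part
can also be done in Mumford's coordinates \cite{Mu}, following Cantor
\cite{Ca}; see \cite{Le,CL,Ur}. This gives the law on divisor classes.
To turn it into a statement about $\bwp$ one still needs Abel's theorem
and the inversion formulas, which in turn rest on Riemann's vanishing
theorem.

Here we obtain the result directly from the definition of $\sigma$
(Theorems \ref{main} and \ref{iso}). We check by one substitution that
the genus $g$ analog of $\Psi_u$ is single-valued on the curve. By
Liouville's theorem the products \eqref{hermite} are then polynomials
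in $x$ and $y$. One Laurent coefficient identifies the first product,
and the addition law follows by regrouping factors, without locating
any zeros. A residue computation inverts the mapping
$(\bwp,\bwp'/2)$, and the groupoid axioms are inherited from
$\mathbb{C}^g$.

The function $\Psi_u$ and the product formulas are known. Baker--Akhiezer
functions, their products, and the residue argument of Lemma
\ref{inverse} belong to finite-gap theory \cite{DMN}; the
sigma-function form is treated in \cite{BEL}. The closest work is the
later paper of Buchstaber and Leykin \cite{BLb}, to which we owe the
normalizing factor $e^{\phi}$ below and the use of such products in
addition laws. See also \cite{BeL}, where the formula for two factors
is established, on a trigonal curve, by comparing divisors. Our
contribution is the proof: the hyperelliptic involution allows one to
derive these formulas first, so that the theory of divisors is not
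needed as an input.

\section{The addition law on $\mathbb{C}^{3g}$}\label{law}
Consider the curves $V$ given by
\[
y^2=f(x),\qquad
f(x)=\sum_m f_mx^m=x^{2g+1}+\lambda_4x^{2g-1}+\dots+\lambda_{4g+2}.
\]
They are parametrized by $\mathbb{C}^{2g}$. An \emph{entire rational
function} on $V$ is a polynomial $R=r_0(x)+r_1(x)y$. Give $x$ the
weight $2$ and $y$ the weight $2g+1$. The monomials
\begin{equation}\label{monomials}
1,\ x,\ \dots,\ x^{g-1},\ x^g,\ y,\ x^{g+1},\ xy,\ \dots
\end{equation}
have strictly increasing weights. The \emph{order} of $R$ is the
weight of its highest monomial, and $R$ is \emph{monic} if that
monomial has coefficient $1$. Let $m(x,y)$ be the row of the first
$2g+1$ monomials; the last of them has weight $3g$.

Put $X=(1,x,\dots,x^{g-1})^t$. To a point
$A=(P_{\even},P_{\odd},Z)\in\mathbb{C}^{3g}$ we attach
\[
U=x^g-X^tP_{\even},\qquad W=X^tP_{\odd},\qquad
f=x^{2g+1}+x^gX^tZ+X^tZ_1,
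\]
where $Z_1$ is the unique vector for which $U$ divides $f-W^2$. So
$\mathbb{C}^{3g}$ is the set of triples $(U,W,f)$, with $U$ monic of
degree $g$, $\deg W<g$ and $U\mid f-W^2$. It is a space over
$\mathbb{C}^{2g}$ by $A\mapsto f$. Set $\overline{A}=(U,-W,f)$.

We say that $R$ \emph{vanishes at} $A$ if $U\mid r_0+r_1W$. When $U$
has simple roots $x_i$, the triple is just the set of $g$ points
$(x_i,W(x_i))$ of $V$, and this is vanishing in the usual sense.

Write residues modulo $U$ as columns of coefficients. Multiplication
by $x$ is then the companion matrix $C$ of $U$, and for $y=W$ the
residues of the monomials \eqref{monomials} are the columns of
\[
(1_g,\ P_{\even},\ P_{\odd},\ CP_{\even},\ CP_{\odd},\ \dots).
\]
Denote the first $2g+1$ columns by $(1_g,L(A),\ell(A))$, where $L(A)$
is a square matrix. A function $m(x,y)h$ vanishes at $A$ exactly when
these $g$ rows annihilate the column $h$. Let $A_1,A_2$ lie over the
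same $f$, and suppose that
$\Delta=|L(\overline{A}_2)-L(\overline{A}_1)|\neq0$. By Cramer's rule,
\begin{equation}\label{R}
R=r_0+r_1y=\frac1\Delta
\begin{vmatrix}
&m(x,y)&\\
1_g&L(\overline{A}_1)&\ell(\overline{A}_1)\\
1_g&L(\overline{A}_2)&\ell(\overline{A}_2)
\end{vmatrix}
\end{equation}
is the only monic function of order $3g$ that vanishes at
$\overline{A}_1$ and $\overline{A}_2$.

\begin{definition}
Set $A_1\star A_2=(U_3,W_3,f)$, where
\begin{equation}\label{star}
U_3=(-1)^g\,\frac{r_0^2-r_1^2f}{U_1U_2},\qquad
W_3\equiv-\frac{r_0}{r_1}\pmod{U_3}.
\end{equation}
Here $U_3$ is the quotient of polynomial division; the remainder will
turn out to be zero. The operation is \emph{defined} if $\Delta\ne0$
and $r_1$ is prime to $U_3$.
\end{definition}

If $r_0=x^gr_2(x)+X^tH_1$, the second formula reads
\[
P^{(3)}_{\odd}=-\big[r_1(C^{(3)})\big]^{-1}
\big(H_1+r_2(C^{(3)})P^{(3)}_{\even}\big),
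\]
so \eqref{R} and \eqref{star} are the formulas of \cite{BLa}. The zeros
of $R$ on $V$ satisfy $r_0^2=r_1^2f$ and $y=-r_0/r_1$. Hence,
generically, $A_1\star A_2$ is the set of the remaining $g$ zeros of
$R$, which is the geometric description of $\star$ in that paper.

\section{The Baker--Akhiezer function}
In this section $f$ has simple roots. We write $\overline{P}=(x,-y)$
for $P=(x,y)$, and $\partial_k=\partial/\partial u_k$. At infinity we
use the parameter $\xi$ with $x=\xi^{-2}$ and
$y=\xi^{-2g-1}(1+O(\xi^4))$; the involution is $\xi\mapsto-\xi$.

\subsection{Abelian integrals and the sigma-function}
The standard differentials of the first and second kind are
\[
\dd\alpha_k=x^{k-1}\frac{\dd x}{2y},\qquad
\dd\beta_k=\sum_{m>2k}(m-2k)f_mx^{m-k-1}\frac{\dd x}{2y},\qquad
k=1,\dots,g.
\]
They are holomorphic on the affine curve and change sign under the
involution. Near infinity let $\alpha,\beta$ be their vectors of
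primitives that are odd in $\xi$. The sum defining $\dd\beta_k$, if
taken over all $m$, equals $\dd(yx^{-k})$, and the added terms are
$O(\xi^2)\dd\xi$. Thus
\begin{equation}\label{ab}
\alpha_g=-\xi+O(\xi^5),\qquad \alpha_k=O(\xi^3)\ \ (k<g),\qquad
\beta_k=yx^{-k}+O(\xi^3).
\end{equation}
It follows that $\beta^t\dd\alpha=(-g/\xi+O(\xi^3))\dd\xi$. We fix a
primitive $\phi$ of this form by $e^{\phi}=\xi^{-g}(1+O(\xi^4))$.

We recall the definition of $\sigma$; see \cite{BEL}, \cite[\S3]{On}
and \cite[\S2]{Ma}. In the standard homology basis
$\mathfrak{a}_k,\mathfrak{b}_k$ it is the theta function with
characteristic $\frac12(1,\dots,1)$, $\frac12(g,\dots,1)$, multiplied
by the exponential of a quadratic form. It is entire, not identically
zero, and even or odd. For a cycle
$c=\sum(n_k\mathfrak{a}_k+m_k\mathfrak{b}_k)$ with periods
$\omega=\oint_c\dd\alpha$ and $\omega^*=\oint_c\dd\beta$,
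\begin{equation}\label{quasi}
\begin{gathered}
\sigma(u+\omega)=(-1)^{\epsilon(c)}
e^{-(u+\omega/2)^t\omega^*}\sigma(u),\\
\epsilon(c)=\sum_k\big(n_km_k+n_k+(g-k+1)m_k\big).
\end{gathered}
\end{equation}
A cycle that runs from infinity to a finite branch point and returns
on the other sheet is congruent modulo $2$ to one of
\[
\mathfrak{b}_k+\sum_{j<k}\mathfrak{a}_j,\qquad
\mathfrak{b}_k+\sum_{j\leqslant k}\mathfrak{a}_j,\qquad
\sum_{j\leqslant g}\mathfrak{a}_j
\]
(\cite[Ch.~IIIa, \S5]{Mu}, \cite[Lemma 2.2]{Ma}). On these cycles
$\epsilon$ equals $g$, $g+2$ and $g$, so the sign in \eqref{quasi} is
always $(-1)^g$; cf.\ \cite[Lemma 2.6]{Ma}. No other property of
$\sigma$ will be used.

As usual, $\Jac(V)$ is the quotient of $\mathbb{C}^g$ by the periods
$\omega$, and $\zeta_k=\partial_k\log\sigma$,
$\wp_{j,k}=-\partial_j\zeta_k$, $\wp_{i,j,k}=\partial_i\wp_{j,k}$. Put
\[
U_u=x^g-X^t\bwp(u),\qquad W_u=\tfrac12X^t\bwp'(u),\qquad
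\pi(u)=(U_u,W_u,f).
\]
These are periodic in $u$. Also $U_{-u}=U_u$ and $W_{-u}=-W_u$, that
is, $\pi(-u)=\overline{\pi(u)}$.

\subsection{Continuation to the curve}
For $\sigma(u)\ne0$ define, near infinity,
\begin{equation}\label{Psi}
\Psi_u=\frac{\sigma(u-\alpha)}{\sigma(u)}\,e^{\phi-u^t\beta}
=\xi^{-g}e^{-u^t\beta}(1+O(\xi)).
\end{equation}

\begin{lemma}\label{single}
The function $\Psi_u$ extends to a single-valued holomorphic function
on the affine curve, and $\Psi_u(\overline{P})=(-1)^g\Psi_{-u}(P)$.
\end{lemma}
\begin{proof}
The functions $\alpha,\beta,\phi$, and with them $\Psi_u$, continue
along every path on the affine curve. Regard them as germs in $x$ at a
point near infinity. Take a lasso in the $x$-plane around a root $e$
of $f$, and let $a,b$ be the values of $\alpha,\beta$ at $(e,0)$,
reached along its tail. Since $\dd\alpha$ and $\dd\beta$ are odd and
$\dd\phi=\beta^t\dd\alpha$, the lasso acts by
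\[
\alpha\mapsto2a-\alpha,\qquad \beta\mapsto2b-\beta,\qquad
\phi\mapsto\phi-2b^t(\alpha-a).
\]
Close the lifted lasso by a half-turn around $\xi=0$. As
$\alpha,\beta$ are odd in $\xi$, the resulting cycle has periods $2a$
and $2b$. It is one of the cycles considered above, so \eqref{quasi}
gives $\sigma(z-2a)=(-1)^ge^{2b^t(z-a)}\sigma(z)$. Therefore the lasso
takes $\Psi_u$ to
\[
\frac{\sigma(u+\alpha-2a)}{\sigma(u)}\,
e^{\phi-2b^t(\alpha-a)-u^t(2b-\beta)}
=(-1)^g\frac{\sigma(u+\alpha)}{\sigma(u)}\,e^{\phi+u^t\beta}
=(-1)^g\Psi_{-u}.
\]
Every loop in the $x$-plane that avoids the roots of $f$ is a product
of lassos. It preserves the sheets if their number is even, and
exchanges the sheets otherwise. Both assertions follow.
\end{proof}

\subsection{Products}
If the indices in a product $\Psi_u\Psi_v\cdots$ of $n$ factors sum to
zero, the exponentials $e^{-u^t\beta}$ in \eqref{Psi} cancel. The
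product is then holomorphic on the affine curve and equals
$\xi^{-ng}(1+O(\xi))$ at infinity. Its even part, and its odd part
divided by $y$, are entire functions of $x$ of polynomial growth. By
Liouville's theorem, \emph{the product is a monic entire rational
function of order $ng$}. For the same reason it remains an entire
rational function when some factors are replaced by their derivatives
with respect to the index. We write $\Psi'_u=\partial_g\Psi_u$.

\begin{lemma}\label{two}
We have
\begin{equation}\label{UW}
\Psi_u\Psi_{-u}=U_u,\qquad \Psi'_u\Psi_{-u}=-(y+W_u).
\end{equation}
Moreover $U_u\mid f-W_u^2$, so $\pi(u)$ is a point of
$\mathbb{C}^{3g}$ over $f$.
\end{lemma}
\begin{proof}
The product $U=\Psi_u\Psi_{-u}$ is monic of order $2g$, so it is a
monic polynomial in $x$ of degree $g$. By Lemma \ref{single} the even
part of $\partial_k\log\Psi_u$ is $\frac12\partial_k\log U$. Hence
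\[
U\,\partial_k\log\Psi_u=(\partial_k\Psi_u)\Psi_{-u}
=\tfrac12\partial_kU-q_k(x)\,y
\]
with a polynomial $q_k$. On the other hand, by \eqref{ab},
\begin{equation}\label{log}
\partial_k\log\Psi_u=\zeta_k(u-\alpha)-\zeta_k(u)-\beta_k
=-yx^{-k}-\wp_{g,k}(u)\,\xi+O(\xi^2).
\end{equation}
Take the odd part and multiply it by $-U/y=-\xi+O(\xi^3)$. This gives
\[
q_k=x^{-k}U+\wp_{g,k}(u)\,x^{-1}+O(x^{-2}).
\]
A polynomial has no term $x^{-1}$, so the coefficient of $x^{k-1}$ in
$U$ is $-\wp_{g,k}(u)$. Thus $U=U_u$. Also $q_g=1$ and
$\frac12\partial_gU_u=-W_u$, which proves \eqref{UW}. Multiplying the
second formula by the same formula for $-u$, we get
$f-W_u^2=U_u\cdot\Psi'_u\Psi'_{-u}$, and $\Psi'_u\Psi'_{-u}$ is entire
rational.
\end{proof}

\begin{lemma}\label{three}
Let $u+v+w=0$ and $\sigma(u)\sigma(v)\sigma(w)\neq0$. The monic
function $\Psi_u\Psi_v\Psi_w=r_0+r_1y$ of order $3g$ vanishes at
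$\pi(u)$, $\pi(v)$ and $\pi(w)$, and
\begin{equation}\label{norm}
(-1)^g(r_0^2-r_1^2f)=U_uU_vU_w.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{UW},
\[
(y+W_u)(r_0+r_1y)=-\Psi'_u\Psi_{-u}\cdot\Psi_u\Psi_v\Psi_w
=-U_u\cdot\Psi'_u\Psi_v\Psi_w .
\]
The last factor is entire rational. Comparing the coefficients of $y$
gives $U_u\mid r_0+r_1W_u$, and likewise for $v$ and $w$. By Lemma
\ref{single}, $r_0-r_1y=(-1)^g\Psi_{-u}\Psi_{-v}\Psi_{-w}$, whence
\eqref{norm}.
\end{proof}

\section{Addition theorems}
\subsection{The functions $\bwp$ and $\bwp'$}
\begin{theorem}\label{main}
Let $f$ have simple roots, and let
$\sigma(u)\sigma(v)\sigma(u+v)\neq0$. Then
\[
\pi(u+v)=\pi(u)\star\pi(v)
\]
whenever the right hand side is defined. That is, $\bwp(u+v)$ and
$\bwp'(u+v)/2$ are given by \eqref{R} and \eqref{star}.
\end{theorem}
\begin{proof}
By Lemma \ref{three}, the product $\Psi_{-u}\Psi_{-v}\Psi_{u+v}$ is
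monic of order $3g$ and vanishes at $\overline{\pi(u)}$ and
$\overline{\pi(v)}$. So it is the function \eqref{R}. Now \eqref{norm}
is the first formula of \eqref{star}, and vanishing at $\pi(u+v)$ is
the second.
\end{proof}

\subsection{The isomorphism of groupoids}
Let $\mathsf{M}_f$ be the set of triples over $f$ in which $U$ has
simple roots. For smooth $V$ it consists of the sets of $g$ finite
points with distinct $x$-coordinates. So it is a dense Zariski open
subset of the connected manifold $\Sym^gV$. Let
$S:\Sym^gV\to\Jac(V)$ be the Abel map, $S(\sum P_i)=\sum\alpha(P_i)$.
It is algebraic, also as the curve varies.

\begin{lemma}\label{inverse}
For smooth $V$, the mappings $\pi$ and $S$ are mutually inverse on
dense Zariski open subsets of $\Jac(V)$ and $\mathsf{M}_f$.
\end{lemma}
\begin{proof}
Let $E_u$ be the divisor of finite zeros of $\Psi_u$. It depends only
on the class of $u$ in $\Jac(V)$. By Lemma \ref{single} and
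\eqref{UW}, it consists of $g$ points over the roots of $U_u$, at
which $y=W_u(x)$. So $E_u$ is the set $\pi(u)$ if $U_u$ has simple
roots.

Locally $2\pi i\,S(E_u)=\oint\alpha\,\dd\log\Psi_u$, the integral
being taken over small circles around the zeros. Differentiate in
$u_k$, integrate by parts, and use the residue theorem and
\eqref{log}:
\[
\partial_kS_j(E_u)
=-\frac1{2\pi i}\oint\partial_k\log\Psi_u\,\dd\alpha_j
=\Res_{\xi=0}\Big(-\frac12x^{j-k-1}\dd x\Big)=\delta_{jk}.
\]
Hence $S(E_u)=u+c$ with a constant $c\in\Jac(V)$. To find $c$ we use
the elementary half of Abel's theorem, which is proved as follows. For
a nonconstant entire rational function $R$, the sum of $\alpha$ over
the solutions of $R=t$ is a holomorphic map from the Riemann sphere to
a torus. So it is constant, and equals its value $0$ at $t=\infty$.
Taking $R=\Psi_u\Psi_{-u}$ and $R=\Psi_u\Psi_v\Psi_w$ we get
$2c=3c=0$. Thus $S(E_u)=u$.

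The continuous mapping $u\mapsto E_u$ is therefore injective, and
hence open, both manifolds having dimension $g$. Its image contains a
nonempty open subset of $\mathsf{M}_f$. So $U_u$ has simple roots for
generic $u$, and then $S(\pi(u))=u$. On the open subset just found
$\pi\circ S$ is the identity. By analytic continuation it is the
identity wherever $\sigma\circ S\neq0$ in $\mathsf{M}_f$.
\end{proof}

\begin{lemma}\label{dense}
The set $\mathsf{M}_f$ is dense in the fiber over $f$. Any finite
collection of points of one fiber is a limit of such collections over
smooth curves.
\end{lemma}
\begin{proof}
If $W$ or $f$ is changed slightly, then $f-W^2$ still has a monic
divisor close to $U$, by continuity of roots. For the first assertion
replace $W$ by $W+\varepsilon$. A multiple root of
$f-(W+\varepsilon)^2$ satisfies the nontrivial equation
$f_x^2=4fW_x^2$, so it occurs for finitely many $\varepsilon$ only.
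For the second assertion replace $f$ by $f+\varepsilon$.
\end{proof}

\begin{theorem}\label{iso}
The operation $\star$ is defined at a generic pair of points of every
fiber over a smooth curve. Wherever it is defined, on any fiber, the
division in \eqref{star} is exact and $A_1\star A_2$ lies in the same
fiber. The identities
\[
A_1\star A_2=A_2\star A_1,\quad
(A_1\star A_2)\star A_3=A_1\star(A_2\star A_3),\quad
(A_1\star A_2)\star\overline{A}_2=A_1
\]
hold whenever their terms are defined. Thus $\mathbb{C}^{3g}$ is a
commutative algebraic groupoid over $\mathbb{C}^{2g}$. The mapping
$\pi$ is a birational isomorphism of groupoids from the family of
Jacobians to $\mathbb{C}^{3g}$.
\end{theorem}
\begin{proof}
By Lemmas \ref{inverse} and \ref{dense}, the algebraic mapping $S$ is
birational on every fiber over a smooth curve, and hence on the total
space. Its inverse is $\pi$.

Fix a smooth curve. The $2g$ monomials of weight less than $3g$ are
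linearly independent on $V$, so no nontrivial combination of them
vanishes at $2g$ generic points. This means that $\Delta\neq0$
generically. Then $U_3=U_{u+v}$, as in the proof of Theorem
\ref{main}. A common root of $r_1$ and $U_{u+v}$ is a root of $r_0$,
by Lemma \ref{three}. By \eqref{norm} it is a multiple root of
$U_uU_vU_{u+v}$. But any two of $u$, $v$, $u+v$ vary independently, so
by Lemma \ref{inverse} this product generically has simple roots. Thus
$\star$ is generically defined.

For $A_i=\pi(u^{(i)})$ with generic $u^{(i)}\in\mathbb{C}^g$, the
division is exact by \eqref{norm}. The other assertions follow from
Theorem \ref{main}, Lemma \ref{two} and the group law of
$\mathbb{C}^g$. By Lemmas \ref{inverse} and \ref{dense}, such
collections are dense among all collections of points in a common
fiber. Since $\star$ is continuous on its domain, which is open, the
assertions hold wherever they make sense.
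\end{proof}

In particular, every Abelian function on $\Jac(V)$ is a rational
function of $\bwp$ and $\bwp'$.

\subsection{The functions $\zeta$ and $\sigma$}
The remaining addition theorems proved in \cite{BLa} are Taylor
coefficients of the same product. Let $u+v+w=0$ and
$R=\Psi_{-u}\Psi_{-v}\Psi_{-w}$; generically this is the function
\eqref{R} for $\pi(u)$ and $\pi(v)$. Let $h_k$ be the coefficient of
its monomial of weight $3g-k$, or zero if no such monomial exists. Put
$\psi=\sigma(u)\sigma(v)\sigma(w)$ and
$D_k=\partial_{u_k}+\partial_{v_k}+\partial_{w_k}$, with $D_0=0$. By
\eqref{Psi} and Taylor's formula,
\[
R\,\psi=e^{3\phi}\exp\Big(\sum_{k=1}^g\alpha_kD_k\Big)\psi
\qquad\text{on}\quad u+v+w=0.
\]
Multiply by $\xi^{3g}$ and work modulo $\xi^4$. The left hand side
becomes $(1+h_1\xi+h_2\xi^2+h_3\xi^3)\psi$, and the right hand side
becomes $\exp(-\xi D_g-\frac13\xi^3D_{g-1})\psi$. Therefore, on
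$u+v+w=0$,
\begin{equation}\label{tri}
(D_g+h_1)\psi=0,\qquad (D_g^2-2h_2)\psi=0,\qquad
(D_g^3+2D_{g-1}+6h_3)\psi=0.
\end{equation}
Divided by $\psi$, these relations are equivalent to the addition
theorems for $\zeta_g$, $\wp_{g,g}$ and $\zeta_{g-1}$.

\begin{example}
For $g=1$ we have $\beta=-\zeta(\alpha)$ and
$e^{\phi}=-1/\sigma(\alpha)$, so $\Psi_u$ is Hermite's function. There
is no monomial of weight $1$, hence $h_2=0$, and the second relation
in \eqref{tri} is the Frobenius--Stickelberger formula
\[
(\zeta(u)+\zeta(v)+\zeta(w))^2=\wp(u)+\wp(v)+\wp(w).
\]
For $g=2$ there is no monomial of weight $3$, hence $h_3=0$, and the
third relation is the trilinear law $(2D_1+D_2^3)\psi=0$ of
\cite{BLa}.
\end{example}

\end{document}
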